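\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\title[An elementary proof of Morimoto's conjecture]
{Tunnel number, 1-bridge genus and $h$-genus:\\ an elementary proof of Morimoto's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tunnel number, 1-bridge genus and $h$-genus of a knot satisfy $t\le g_1\le h\le t+1$. Qiu, Wang and Zou proved that, for every value $n\ge1$ of $t$, each of the three resulting patterns occurs for infinitely many knots. Their proof rests on Heegaard distance and the geometry of the curve complex. We give a proof with explicit knots, using van Kampen's theorem and linear algebra.
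\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot with exterior $E(K)$.
\begin{itemize}
\item The \emph{tunnel number} $t(K)$ is the least number of disjoint arcs that must be drilled out of $E(K)$ to leave a handlebody. The Heegaard genus of $E(K)$ is $g_H(K)=t(K)+1$.
\item The \emph{1-bridge genus} $g_1(K)$ is the least genus of a Heegaard splitting of $S^3$ in which $K$ meets each handlebody in one boundary-parallel arc.
\item The \emph{$h$-genus} $h(K)$ is the least genus of a Heegaard surface of $S^3$ containing $K$.
\end{itemize}
Morimoto \cite{Mo2} showed that
\begin{equation}\label{chain}
t(K)\le g_1(K)\le h(K)\le t(K)+1 .
\end{equation}
So the knots of tunnel number $n\geq1$ fall into three families:
\begin{align*}
A_n&=\{K \mid h(K)=n<g_H(K)\}, & (t,g_1,h)&=(n,n,n),\\
B_n&=\{K \mid g_1(K)=n<h(K)\}, & (t,g_1,h)&=(n,n,n+1),\\
C_n&=\{K \mid t(K)=n<g_1(K)\}, & (t,g_1,h)&=(n,n+1,n+1).
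\end{align*}
Morimoto conjectured that all of them are nonempty. Qiu, Wang and Zou \cite[Theorem~1.2]{QWZ} proved that all of them are infinite. We prove their theorem in the following explicit form.

Write $T(p,q)$ for a torus knot, and $W_m$ for the twist knot with $m$ full twists, where $W_1$ is the figure-eight knot. Let $J_k$ be the twisted trefoil defined in Section~\ref{secC}. For a knot $J$ put
\[
J[n]=J\,\#\,\underbrace{T(4,3)\,\#\cdots\#\,T(4,3)}_{n-1}.
\]

\begin{theorem}\label{main}
For all integers $n\ge1$ and $k\ge1$,
\[
T(2,6k+3)[n]\in A_n,\qquad W_{12k+5}[n]\in B_n,\qquad J_k[n]\in C_n .
\]
In each case different values of $k$ give different knots. Hence $A_n$, $B_n$ and $C_n$ are infinite for every $n\ge1$.
\end{theorem}

\subsection*{Previous proofs}
The proof in \cite{QWZ} is the only earlier proof of the full theorem that we know. For $A_n$ it uses a theorem on tunnel numbers of cable knots \cite{WZ}. For $B_n$ it uses a criterion in terms of complementary disks \cite[Theorem~1.1]{QWZ}, pseudo-Anosov dynamics, the Masur--Schleimer theory of the disk complex \cite{MS}, and the Johnson--Minsky--Moriah theorem on subsurface distance \cite{JMM}. For $C_n$ it uses knots of high distance and the Scharlemann--Tomova theorem \cite{ST}.

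Some cases are older. The family $A_1$ consists of the nontrivial torus knots, and $B_1$ contains the remaining 2-bridge knots. Morimoto's work \cite{Mo1} gives connected sums in $A_2$ and $B_2$. Knots with $t<g_1$ were found by Moriah and Rubinstein \cite{MR} using negative curvature, by Morimoto, Sakuma and Yokota \cite{MSY} using quantum invariants, by Eudave-Mu\~noz \cite{EM} using incompressible surfaces, and by Johnson and Thompson \cite{JT} using distance. Minsky, Moriah and Schleimer \cite{MMS} constructed knots of high distance in every $C_n$.

\subsection*{What is new}
Our proof uses none of these results. All three lower bounds come from one observation: a cocycle of a group is determined by its values on generators. Each summand $T(4,3)$ raises the resulting bounds by one, so only $n=1$ needs a computation. For $B_n$ the computation is an identity between quaternions, and for $C_n$ it is a sum over eleven lattice points. Apart from textbook knot theory, the only fact we import is a standard presentation of the twist knot groups. Our examples are composite when $n\ge2$.

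\subsection*{Ideas taken from elsewhere}
Bounding the tunnel number by Fox calculus or twisted homology is well known; see \cite{LM,Pa}. Our argument for $A_n$ is just the classical 3-colouring bound. To separate $t$, $g_1$ and $h$, we add the values of the cocycles on the boundary torus. The upper bounds in Section~\ref{secU} are standard. The handlebody in Section~\ref{secT} is that of the middle tunnel of a torus knot \cite{BRZ}. Twisting a core of a handlebody along a disk is the device used in \cite{MMS,QWZ}. The representation in Section~\ref{secC} imitates the holonomy of a hyperbolic knot, for which the longitude has trace $-2$ \cite{Ca}.

\section{Upper bounds}\label{secU}

A genus $g$ handlebody with a boundary-parallel arc can be viewed as a ball with a diameter, to which $g$ one-handles are attached.

\begin{lemma}\label{upper}
For all knots $K$ and $J$,
\[
h(K\# J)\le h(K)+h(J),\quad g_1(K\# J)\le g_1(K)+g_1(J),\quad t(K\# J)\le t(K)+g_1(J).
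\]
\end{lemma}

\begin{proof}
For the first two inequalities, take the connected sum of the two Heegaard splittings at points where the knots meet the surfaces.

For the third, put $J$ in 1-bridge position in a splitting $U\cup U'$ of genus $g=g_1(J)$. Form $K\# J$ by tying $K$ into the diameter in $U$. The union of $U'$ with a tubular neighbourhood of $K\#J$ is a neighbourhood of $K\# J$ and $g$ attached arcs. Its exterior is $E(K)$ with $g$ one-handles attached. Drilling $t(K)$ more arcs out of $E(K)$ leaves a handlebody.
\end{proof}

For completeness we recall why \eqref{chain} holds. Taking $K$ trivial in the third inequality gives $t\le g_1$. Pushing one half of a knot to each side of a Heegaard surface containing it gives $g_1\le h$. Pushing a knot onto the boundary of a neighbourhood of the knot and its tunnels gives $h\le t+1$.

Torus knots have $g_1\le h\le 1$. So Lemma~\ref{upper} gives:
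\begin{equation}\label{up}
\text{if one of $t,g_1,h$ is at most $1$ on $J$, then it is at most $n$ on $J[n]$.}
\end{equation}

\section{Lower bounds}

Let $K$ be an oriented knot and $G=\pi_1E(K)$, based on the boundary. Let $\mu$ be the meridian and $\lambda$ the preferred longitude. We call every element $\mu^s\lambda^{\pm1}$, $s\in\Z$, a \emph{longitude}.

Let $\rho$ be a representation of $G$ on a nonzero finite-dimensional vector space $V$ over some field. We often write $g$ for $\rho(g)$. A \emph{cocycle} is a map $f\colon G\to V$ with
\[
f(gg')=f(g)+g\,f(g').
\]
Equivalently, the maps $\xi\mapsto g\xi+f(g)$ form an affine action of $G$ on $V$. So a cocycle is determined by its values on generators. Given a presentation, prescribed values on the generators define a cocycle exactly when the two sides of each relation receive the same value.

Let $Z$ be the vector space of cocycles, and put
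\[
d(K,\rho)=\frac{\dim\{f\in Z\mid f(\mu)=0\}}{\dim V}.
\]
Rank--nullity for the map $f\mapsto f(\mu)$ gives
\begin{equation}\label{rank}
d(K,\rho)+1\ \ge\ \frac{\dim Z}{\dim V},\qquad\text{with equality if $\mu-1$ is invertible on $V$.}
\end{equation}
Indeed, in that case the cocycles $g\mapsto(g-1)\xi$ show that the map is onto. Also, every longitude $\sigma$ commutes with $\mu$, so
\begin{equation}\label{comm}
(\sigma-1)f(\mu)=(\mu-1)f(\sigma).
\end{equation}

\begin{lemma}\label{lower}
Every knot $K$ has a longitude $\sigma$ such that, for every $\rho$:
\begin{enumerate}
\item[(a)] $t(K)\ge d(K,\rho)$ if $\mu-1$ is invertible;
\item[(b)] $h(K)\ge d(K,\rho)+1$ if $\mu-1$ and $\sigma-1$ are invertible;
\item[(c)] $g_1(K)\ge d(K,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E(K)$.

(a) $E$ is a handlebody of genus $t(K)+1$ with 2-handles attached. So $G$ has $t(K)+1$ generators, and $\dim Z\le(t(K)+1)\dim V$. Now use the equality in \eqref{rank}.

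(b) Let $K$ lie on the surface of a splitting $U\cup U'$ of genus $h(K)$. Then $U\cap E$ and $U'\cap E$ are handlebodies of genus $h(K)$. The first meets $\partial E$ in an annulus. Take the base point in this annulus, and let $\sigma$ be its core.

Every loop in $E$ can be pushed off a spine of $U'\cap E$, and hence into $(U\cap E)\cup\partial E$. So $G$ is generated by $\mu$ and the image $\Gamma$ of $\pi_1(U\cap E)$. The subgroup $\Gamma$ has $h(K)$ generators and contains $\sigma$. If a cocycle $f$ vanishes on $\Gamma$, then $f(\sigma)=0$, so $f(\mu)=0$ by \eqref{comm}, and so $f=0$. Hence $\dim Z\le h(K)\dim V$. Again use the equality in \eqref{rank}.

(c) Put $K$ in 1-bridge position in a splitting $U\cup U'$ of genus $g_1(K)$. Each of $\pi_1(U\cap E)$ and $\pi_1(U'\cap E)$ is generated by a meridian and $g_1(K)$ loops through the one-handles. All these loops can be pushed into the common twice-punctured surface. By van Kampen's theorem, $\pi_1(U\cap E)$ therefore maps onto $G$. So a cocycle with $f(\mu)=0$ is determined by its values on $g_1(K)$ elements.
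\end{proof}

\section{Torus knots and the family $A_n$}\label{secT}

We describe torus knots in a way that we use again in Section~\ref{secC}. Write
\[
S^3=U_0\cup(\Theta\times[0,1])\cup U_1,\qquad \Theta=\R^2/\Z^2,
\]
where $U_0$ and $U_1$ are solid tori. Choose coordinates so that a loop of class $(p,q)$ in $\Theta$ represents $x^p$ in $\pi_1U_1=\langle x\rangle$ and $y^q$ in $\pi_1U_0=\langle y\rangle$. Let $O\subset\Theta$ be a small open disk about the origin, and put
\[
H=(\Theta\smallsetminus O)\times[0,1].
\]
The exterior $H'$ of $H$ consists of $U_0$ and $U_1$ joined by the one-handle $\overline O\times[0,1]$, which we use as base point. Thus $H$ and $H'$ are genus two handlebodies, and $\pi_1H'$ is free on $x,y$. A path in $\Theta$ from $O$ to $O$ with total displacement $(p,q)$ represents $x^p$ on the top level $\Theta\times\{1\}$. It represents $y^q$ on the bottom level $\Theta\times\{0\}$.

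For coprime $p,q$, the segment from $(0,0)$ to $(p,q)$ gives an arc in $\Theta\smallsetminus O$. Its product with $[0,1]$ is a disk $D(p,q)\subset H$. The boundary of this disk, read forwards along the top and backwards along the bottom, is $x^py^{-q}$. Cutting $H$ along $D(p,q)$ leaves a solid torus (annulus)$\,\times[0,1]$, whose core is $T(p,q)$. This gives the familiar presentation
\[
\pi_1E(T(p,q))=\langle x,y\mid x^p=y^q\rangle .
\]
The core of the top annulus is a longitude, $x^p$. If $|p-q|=1$, then $D(1,1)$ is a meridian disk of the solid torus, and we orient the knot so that $\mu=xy^{-1}$.

Suppose that $P,Q\in GL(V)$ satisfy
\begin{equation}\label{PQ}
1+P+\dots+P^{p-1}=0=1+Q+\dots+Q^{q-1}.
\end{equation}
Then $P^p=Q^q=1$, so $x\mapsto P$, $y\mapsto Q$ is a representation $\rho$. For all values of $f(x)$ and $f(y)$, \eqref{PQ} gives $f(x^p)=0=f(y^q)$. So $\dim Z=2\dim V$, and \eqref{rank} gives
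\begin{equation}\label{torus}
d(T(p,q),\rho)\ge1 .
\end{equation}

Call a representation $\rho$ of a knot group \emph{admissible} if $\rho(\mu)=PQ^{-1}$ for some $P,Q\in GL(V)$ with
\[
1+P+P^2+P^3=0=1+Q+Q^2 .
\]

\begin{lemma}\label{pad}
An admissible representation $\rho$ for $J$ extends to a representation $\tilde\rho$ for $J[n]$ with
\[
d(J[n],\tilde\rho)\ge d(J,\rho)+n-1 .
\]
For each longitude $\tilde\sigma$ of $J[n]$ there is a longitude $\sigma$ of $J$, independent of $\rho$, with $\tilde\rho(\tilde\sigma)=\rho(\sigma)$.
\end{lemma}

\begin{proof}
The group of a connected sum is the free product of the groups of the summands with their meridians identified. Its preferred longitude is the product of theirs. Define $\tilde\rho$ on each copy of $T(4,3)$ by $x\mapsto P$, $y\mapsto Q$. Cocycles vanishing on $\mu$ can be chosen independently on the summands. So $d$ is additive, and \eqref{torus} gives the inequality. Finally, $\tilde\sigma$ is the product of a longitude $\sigma$ of $J$ and the longitudes $x^{\pm4}$ of the other summands. The latter act trivially.
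\end{proof}

\begin{proof}[Proof that $T(2,6k+3)[n]\in A_n$]
Let $J=T(2,6k+3)$ and $V=\F_3$. The scalars $P=-1$ and $Q=1$ satisfy \eqref{PQ} both for $(p,q)=(2,6k+3)$ and for $(p,q)=(4,3)$. The resulting representation for $J$ has image $\{\pm1\}$, so $\mu$ acts as $-1=PQ^{-1}$. Thus it is admissible, $\mu-1$ is invertible, and $d\ge1$ by \eqref{torus}.

Lemmas~\ref{pad} and~\ref{lower}(a) give $t(J[n])\ge n$, while $h(J[n])\le n$ by \eqref{up}. By \eqref{chain}, $J[n]\in A_n$.
\end{proof}

\section{Twist knots and the family $B_n$}

The twist knot $W_m$ is a 2-bridge knot. Tubing a bridge sphere along one bridge shows that $g_1(W_m)\le1$. Cutting the exterior along the standard genus one Seifert surface gives Lin's presentation \cite{Lin} of the group, and the preferred longitude:
\[
\langle \mu,u,v\mid \mu u^m\mu^{-1}=vu^m,\ \ \mu\,vu^{-1}\mu^{-1}=v\rangle,
\qquad \lambda=vu^{-m}v^{-1}u^m .
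\]
See \cite[Section~4]{IMT} or \cite{Se}, with $(p,q)=(m,1)$ and $(t,a,b)=(\mu,u,v^{-1})$.

If $f(\mu)=0$, then $f(\mu g\mu^{-1})=\mu f(g)$. Writing $S=1+u+\dots+u^{m-1}$, the two relations become
\[
f(v)=(\mu-v)S\,f(u),\qquad (\mu-1)f(v)=\mu vu^{-1}f(u)=v\mu\,f(u).
\]
So $f(u)$ can be chosen freely, and $d(W_m,\rho)=1$, provided that
\begin{equation}\label{twist}
(\mu-1)(\mu-v)S=v\mu\quad\text{on }V .
\end{equation}
For $m=12k+5$ we give two admissible representations satisfying \eqref{twist}.

\smallskip
\noindent\emph{The representation $\rho_1$.}
Let $V=\F_3$, with $\mu\mapsto-1$ and $u,v\mapsto1$. Then \eqref{twist} reads $4m\equiv-1\pmod 3$, which is true. The representation is admissible with $P=-1$, $Q=1$, and $\rho_1(\lambda)=1$.

\smallskip
\noindent\emph{The representation $\rho_2$.}
Let $V$ be the real vector space of quaternions, with the action by left multiplication given by
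\[
\mu\mapsto\omega=\tfrac12(1-\qi-\qj-\qk),\qquad u\mapsto\qi,\qquad v\mapsto-\qj .
\]
We have $\omega^6=1$, $\omega\qi\omega^{-1}=\qk$ and $\omega\qk\omega^{-1}=\qj$. Since $m\equiv1\pmod4$, we have $u^m\mapsto\qi$ and $S\mapsto1$. Also $vu^m\mapsto\qk$ and $vu^{-1}\mapsto-\qk$, so both relations hold. Condition \eqref{twist} is the identity
\[
(\omega-1)(\omega+\qj)=\tfrac12(-1+\qi-\qj-\qk)=-\qj\,\omega .
\]
The representation is admissible with $P=\qj$ and $Q=\omega^{-1}\qj=\frac12(-1-\qi+\qj+\qk)$, which have orders $4$ and $3$. Since $\qi$ and $\qj$ anticommute, $\rho_2(\lambda)=-1$.

\begin{proof}[Proof that $W_{12k+5}[n]\in B_n$]
Let $J=W_{12k+5}$. Lemma~\ref{lower} provides a longitude of $J[n]$. Let $\sigma=\mu^s\lambda^{\pm1}$ be the longitude of $J$ that corresponds to it in Lemma~\ref{pad}.

If $s$ is odd, then $\rho_1(\sigma)=-1$. If $s$ is even, then $\omega^s$ is a cube root of unity, so $\rho_2(\sigma)=-\omega^s\ne1$. Thus, for one of the two representations, both $\sigma-1$ and $\mu-1$ are invertible.

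Lemmas~\ref{pad} and~\ref{lower}(b) give $h(J[n])\ge n+1$, while $g_1(J[n])\le n$ by \eqref{up}. By \eqref{chain}, $J[n]\in B_n$.
\end{proof}

\section{Twisted trefoils and the family $C_n$}\label{secC}

In the handlebody $H$ of Section~\ref{secT}, take the disks $D=D(2,3)$ and $D'=D(2,-3)$ that belong to the two trefoils. Their boundaries represent
\[
r=x^2y^{-3}\qquad\text{and}\qquad c=x^2y^3 .
\]
Let $\varphi\colon H\to H$ be a full twist along $D'$: cut along $D'$, rotate by $2\pi$, and reglue. On $\partial H$ it is a Dehn twist along $\partial D'$. We fix its direction below. Define
\[
J_k=\varphi^k\bigl(T(2,3)\bigr)\subset H\subset S^3 .
\]
This knot is the core of the solid torus obtained by cutting $H$ along $\varphi^k(D)$. So $E(J_k)$ is $H'$ with one 2-handle attached along $\varphi^k(\partial D)$. If $r_k$ is the word represented by this curve, then
\[
t(J_k)\le1,\qquad \pi_1E(J_k)=\langle x,y\mid r_k\rangle .
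\]

\subsection*{The relator}
The arcs defining $D$ and $D'$ cross in $\Theta$ when
\[
s\,(2,3)-s'\,(2,-3)=(a,b)\in\Z^2,\qquad 0<s,s'<1 .
\]
Here $s=b/6+a/4$ and $s'=b/6-a/4$. So the crossings correspond to the eleven points of
\[
L=\{(0,b)\mid 1\le b\le5\}\ \cup\ \{(\pm1,b)\mid 2\le b\le4\}.
\]
Each point of $L$ gives one crossing of $\partial D$ with $\partial D'$ on the top of $H$ and one on the bottom. There are no other crossings.

The top crossings all have the same sign, because the arcs are straight. The bottom crossings have the opposite sign, because there both curves are reversed and so is the boundary orientation. We choose the direction of $\varphi$ so that $\varphi^k$ inserts into $\partial D$ exactly $k$ turns around $\partial D'$ at each top crossing. It then inserts $-k$ turns at each bottom crossing.

Consider the path that follows the first arc from its start to the crossing $(a,b)$, and then follows the second arc back to its start. It has displacement $(a,b)$, so it represents $x^a$ on the top and $y^b$ on the bottom. Moving the top insertions to the start of $\partial D$ and the bottom insertions to its end therefore gives
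\begin{equation}\label{word}
r_k=\Bigl(\prod_{(a,b)\in L}x^a\,c^{k}\,x^{-a}\Bigr)\cdot r\cdot\Bigl(\prod_{(a,b)\in L}y^b\,c^{-k}\,y^{-b}\Bigr).
\end{equation}
The factors are ordered as the crossings occur along $\partial D$. The order will not matter.

\begin{lemma}\label{ten}
Let $x,y$ act on $V$ by $X,Y$ with $X+X^{-1}=0$ and $Y+Y^{-1}=1$. Then $r$, $c$ and $r_k$ act trivially, and every cocycle $f$ of the free group on $x,y$ satisfies
\[
f(r_k)=(10k+1)\,f(r).
\]
\end{lemma}

\begin{proof}
We have $X^2=Y^3=-1$. So $r$, $c$ and all the factors in \eqref{word} act trivially. On elements $w$ that act trivially, $f$ is additive and $f(gwg^{-1})=gf(w)$. Also $c=ry^6$ and $f(y^6)=(1+Y^3)f(y^3)=0$, so $f(c)=f(r)$. Hence
\[
f(r_k)=f(r)+k\sum_{(a,b)\in L}(X^a-Y^b)\,f(r).
\]
Finally,
\[
\sum_LX^a=5+3(X+X^{-1})=5,\qquad
\sum_LY^b=(Y+Y^5)+3Y^3(Y^{-1}+1+Y)=1-6=-5 .\qedhere
\]
\end{proof}

\begin{proof}[Proof that $J_k[n]\in C_n$]
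Let $\ell$ be a prime dividing $10k+1$. It is odd. Let $V=\F_\ell^2$ and
\[
X=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad\text{so that}\quad
XY^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
By Lemma~\ref{ten}, $x\mapsto X$, $y\mapsto Y$ defines a representation $\rho$ for $J_k$, and $f(r_k)=0$ for all values of $f(x)$ and $f(y)$. Thus $\dim Z=4$.

The meridian $xy^{-1}$ and the longitude $x^2$ of the trefoil are curves on $\partial H$ disjoint from $D$. Their images under $\varphi^k$ are a meridian $\mu$ and a longitude $\sigma$ of $J_k$; we orient $J_k$ accordingly. Twisting only inserts conjugates of $c^{\pm k}$ into their words, and $\rho(c)=1$. Hence $\rho(\sigma)=X^2=-1$, and $\rho(\mu)$ is conjugate to $XY^{-1}$. In particular $\rho$ is admissible, using the corresponding conjugates of $P=-X$ and $Q=-Y$.

Now \eqref{comm} reads $-2f(\mu)=(\mu-1)f(\sigma)$. So for every cocycle, $f(\mu)$ lies in the image of $\mu-1$, which is a line. The cocycles with $f(\mu)=0$ therefore form a space of dimension at least $3$, and
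\[
d(J_k,\rho)\ge\tfrac32 .
\]
Lemmas~\ref{pad} and~\ref{lower}(c) give $g_1(J_k[n])\ge n+\frac12$, while $t(J_k[n])\le n$ by \eqref{up}. By \eqref{chain}, $J_k[n]\in C_n$.
\end{proof}

\section{The knots are distinct}

The Alexander polynomial $\Delta(z)$, defined up to a factor $\pm z^i$, is nonzero and multiplicative under connected sum. So it suffices to show that it distinguishes the knots of each sequence when $n=1$.

The value $|\Delta(-1)|$ is $6k+3$ for $T(2,6k+3)$ and $4m+1$ for $W_m$.

For $J_k$, formula \eqref{word} shows that $r_k$ and $r$ have the same exponent sums. So the abelianization of the group is $x\mapsto z^3$, $y\mapsto z^2$. The polynomial $\Delta_{J_k}$ is the greatest common divisor of the two abelianized Fox derivatives of $r_k$ \cite{CF}, and these satisfy
\[
(z^3-1)\frac{\partial r_k}{\partial x}+(z^2-1)\frac{\partial r_k}{\partial y}=0 .
\]
Hence $\partial r_k/\partial x=\pm z^i(z+1)\Delta_{J_k}(z)$.

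Let $\zeta$ be a primitive twelfth root of unity. Evaluated at $z=\zeta$, the derivative $\partial/\partial x$ is a cocycle of the free group with $V=\mathbb C$, $X=\zeta^3$ and $Y=\zeta^2$. These satisfy the hypotheses of Lemma~\ref{ten}. Since $\partial r/\partial x=1+z^3$, we obtain
\[
|\Delta_{J_k}(\zeta)|=(10k+1)\,\frac{|1+\zeta^3|}{|1+\zeta|},
\]
which is strictly increasing in $k$. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
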